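\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\crown}{\textsc{Max-Crown}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\alg}{ALG}
\DeclareMathOperator{\lp}{LP}

\title{\bf A $(14/3+\eps)$-Approximation Algorithm\\
for Box Contact Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \crown problem, the vertices of an edge-weighted graph are
axis-aligned rectangles of prescribed width and height. The task is to
place them without overlap so that the edges whose rectangles touch
have maximum total weight. The best known approximation ratios for
general graphs, due to Bekos et al., are about $16.9$ with
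randomization and about $21.1$ without.

We give a deterministic $(14/3+\eps)$-approximation for general
weighted graphs. This is below the previous ratios even for planar,
for bipartite, and for unweighted graphs. We also obtain ratio~$4$ for
triangle-free graphs, which is optimal among algorithms that realize
star forests, ratio $2+\eps$ for every fixed maximum degree, and ratio
$5+\eps$ for general graphs if point contacts count.
\end{abstract}

\section{Introduction}

A word cloud summarizes a text by printing its important words in
different sizes. The picture is more informative if related words are
adjacent. Barth et al.~\cite{barth} modeled this goal as follows. We
are given a graph $G=(V,E)$ with $n$ vertices. Each vertex $v$ is a
\emph{box}, that is, an axis-aligned rectangle of width $w(v)$ and
height $h(v)$. Each edge $\{u,v\}$ has a positive \emph{profit}
$p(u,v)$, and non-edges have profit~$0$. All numbers are rational. A
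\emph{representation} translates the boxes so that their interiors are
disjoint. Two boxes form a \emph{contact} if they share a segment of
positive length; an edge whose boxes form a contact is
\emph{realized}. The problem \crown (for \emph{Contact Representation
of Word Networks}) asks for a representation whose contacts have
maximum total profit. We denote this maximum by $\opt$ and assume that
$E\neq\emptyset$.

\paragraph{Previous Work.}
Barth et al.~\cite{barth} proved strong NP-hardness on trees and gave
constant-factor approximations for several sparse graph classes. Bekos
et al.~\cite{bekos} found the first constant-factor approximations for
bipartite and general graphs and showed that the problem is APX-hard,
even on bipartite graphs of maximum degree~$9$. They regard the sides
and corners of each box as bins, approximate the resulting
\textsc{Generalized Assignment Problem}, and realize a part of the
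assignment. We adopt this point of view. Later
papers~\cite{haase,noellenburg} treat a variant in which the boxes lie
on prescribed layers. We know of no later improvement of the ratios
in~\cite{bekos}.

\paragraph{Model.}
As in~\cite{bekos}, boxes may not be rotated, and boxes of nonadjacent
vertices may touch. Boxes that meet in a single point earn no profit,
except in Section~\ref{sec:point}.

\paragraph{Our Contribution.}
Table~\ref{tab} compares our ratios with the earlier ones. The main
result is Theorem~\ref{thm:main}.

\begin{table}[tb]
\centering
\caption{Approximation ratios for \crown. All new algorithms are
deterministic and allow arbitrary profits; $\eps>0$ and $\Delta$ are
constants.}
\label{tab}
\medskip
\begin{tabular}{lccc}
\toprule
Graph class & Ratio \cite{barth,bekos} & Ratio [new] & Ref.\\
\midrule
max-degree $\Delta\ge5$ & $\lfloor(\Delta+1)/2\rfloor$ & $2+\eps$
  & Thm.~\ref{thm:degree}\\
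bipartite & $\approx8.4$ & $4$ & Thm.~\ref{thm:trianglefree}\\
planar & $5+\eps$ & $14/3+\eps$ & Thm.~\ref{thm:main}\\
general, unweighted & $\approx13.4$ & $14/3+\eps$
  & Thm.~\ref{thm:main}\\
general & $\approx16.9$ (rand.), $21.1$ (det.) & $14/3+\eps$
  & Thm.~\ref{thm:main}\\
\quad with point contacts & $\approx19$ (rand.), $22.1$ (det.)
  & $5+\eps$ & Thm.~\ref{thm:point}\\
\bottomrule
\end{tabular}
\end{table}

The proof has three ingredients. First, we charge the contacts of an
optimum solution to the corners of the boxes and obtain a fractional
assignment. The method of Shmoys and Tardos~\cite{st} rounds it
without loss, because the boxes that overflow a bin still fit around
its owner. This gives ratio~$4$ unless three contacts end at a point
where only two corners can pay for them. Second, if these two corners
belong to boxes that are much smaller than the third box, we assign
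the two boxes as a pair and keep their mutual contact. Rounding then
becomes a non-bipartite matching problem with budgets. Third, the
contacts that remain underpaid form a graph of bounded degree, and
local search recovers almost half of their profit.

\paragraph{Runtimes.}
The algorithm for triangle-free graphs solves one linear program with
$O(n^2)$ variables and one bipartite matching problem. The other
algorithms take polynomial time for fixed $\eps$ (and $\Delta$), but
the exponent grows rapidly with $1/\eps$. We make no attempt to
optimize it.

\section{Some Basic Results}

This section introduces assignments, a linear program for finding
them, and a way of deriving fractional solutions from representations.

\subsection{A Layout Lemma}

Each vertex $u$ is the \emph{host} of three bins: two \emph{side bins}
$u^{\mathrm h}$ and $u^{\mathrm v}$, and a \emph{corner bin}
$u^{\mathrm c}$. A vertex $v\ne u$ has \emph{size} $w(v)/w(u)$ in
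$u^{\mathrm h}$, size $h(v)/h(u)$ in $u^{\mathrm v}$, and size~$1$ in
$u^{\mathrm c}$. Fix a parameter $0\le\delta<1/2$. There are two kinds
of \emph{items} for a bin $b$ with host~$u$.
\begin{itemize}
\item A \emph{single} $(\{v\},b)$ has profit $p(v,u)$. If $b$ is a
side bin, we require that $v$ has size strictly less than~$1$ in $b$.
\item A \emph{pair} $(\{v,v'\},b)$ has profit
$p(v,u)+p(v',u)+p(v,v')$. We require that $b$ is a side bin in which
both $v$ and $v'$ have size at most $\delta$.
\end{itemize}
The host is not counted as a vertex of the item. The size $s(a)$ of an
item $a$ is the total size of its vertices, and its profit is denoted
by $p(a)$. Pairs, and singles of size at most $\delta$, are
\emph{small}. The other singles are \emph{large}.

An \emph{assignment} is a set of vertex-disjoint items. It is
\emph{feasible} if every corner bin contains at most three items and
every side bin, after removal of at most one single, contains items of
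total size less than~$1$. A vertex may belong to an item and host
other items at the same time.

\begin{lemma}\label{lem:layout}
Given a feasible assignment $A$, we can compute in polynomial time a
representation of profit at least $p(A)/2$.
\end{lemma}

\begin{proof}
We first realize all items of one host $u=[0,w]\times[0,h]$. The
quadrants
\[
\{x\ge0,\,y\ge h\},\quad\{x\ge w,\,y\le h\},\quad
\{x\le w,\,y\le0\},\quad\{x\le0,\,y\ge0\}
\]
and the box $u$ have disjoint interiors. Each quadrant contains a side
of $u$ that starts at its apex. Beginning at the apex, we line up a
\emph{row} of boxes along this side. Consecutive boxes of a row are in
contact. If the row without its last box is shorter than the side,
then all boxes of the row are in contact with $u$.

By feasibility, the contents of $u^{\mathrm h}$ can be split into a
top and a bottom row that are both shorter than $w$, with the members
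of each pair consecutive. Likewise, $u^{\mathrm v}$ yields a left and
a right row. We append the boxes of $u^{\mathrm c}$ to distinct rows
and call the result the \emph{pinwheel} of $u$.

There are four rows and at most three boxes in $u^{\mathrm c}$, so we
can make any one prescribed box $q$ the last of its row. Then $q$ lies
at the apex of an otherwise empty quadrant. Inside this quadrant, we
can realize any one item hosted by $q$, using a horizontal or a
vertical side of $q$ as appropriate.

Now draw an arc from each vertex of an item to the host of the item.
All outdegrees are at most~$1$, so every component has at most one
cycle. For each component, we construct two layouts that together
realize all its items. If there is no odd cycle, color the component
properly with colors $0$ and $1$. Layout~$i$ consists of the pinwheels
of the vertices of color $i$. These pinwheels are vertex-disjoint, and
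we place them and all unused boxes far apart.

If there is an odd cycle, let $v\to q\to u$ be a part of it. Remove
the item $a$ that contains $v$. What remains are one or two trees
rooted at the vertices of $a$. Color them by the parity of the depth.
The vertices of $a$ and the vertex $q$ get color~$0$, and $u$ gets
color~$1$. Build the two layouts as before. Layout~$1$ does not use
the vertices of $a$, and it contains $q$ in the pinwheel of $u$. We
make $q$ the last box of its row and attach $a$ to it.

For each component, we output the better of its two layouts.
\end{proof}

\subsection{A Linear Program}

Let $p'(a)=p(a)$ for a single $a$, and let $p'(a)=p(a)-p(v,v')/3$ for
a pair $a$ with vertices $v,v'$. For $c\in\{1,2\}$, let $\lp_c$ denote
the following program and also its optimum value:
\begin{align}
\text{maximize }\ \textstyle\sum_a p'(a)x_a&\quad
   \text{subject to $x\ge0$ and}\notag\\
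\textstyle\sum_{a\ni v}x_a&\le1\quad\text{for every vertex $v$,}
   \label{eq:vertex}\\
\textstyle\sum_{a\text{ in }b}s(a)x_a&\le1\quad
   \text{for every side bin $b$,}\label{eq:side}\\
\textstyle\sum_{a\text{ in }b}x_a&\le c\quad
   \text{for every corner bin $b$.}\label{eq:corner}
\end{align}
We call $x_a$ the \emph{mass} of $a$. For a feasible solution $x$ and
a side bin $b$, let $\lambda_b$ and $\mu_b$ be the contributions of
the large and of the small items to the left-hand side
of~\eqref{eq:side}.

We use the slot construction of Shmoys and Tardos~\cite{st}. In each
bin, sort the large items of positive mass by nonincreasing size, and
pour their masses in this order into \emph{slots} $1,2,\dots$ of
capacity~$1$, splitting an item if necessary. The \emph{threshold}
$t_j$ of slot $j$ is the largest size of an item in it. A side bin has
only its nonempty slots. A corner bin always has three slots of
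threshold~$1$, of which at most the first $c$ are nonempty.

Define a multigraph $H(x)$ whose nodes are the vertices of $G$, the
slots, and a private node for each small single. Its edges stand for
items and inherit their profits and sizes:
\begin{itemize}
\item a large single $(\{v\},b)$ joins $v$ to every slot of $b$ whose
threshold is at least its size;
\item a small single joins its vertex to its private node;
\item a pair joins its two vertices.
\end{itemize}
The poured masses, together with the masses of the small items, form a
fractional matching $y$ of $H(x)$. This means that $y\ge0$ and that
the values at each node sum to at most~$1$.

\begin{lemma}\label{lem:slots}
A matching of $H(x)$ yields a feasible assignment if, in each side bin
$b$, it has no small items or has small items of total size less than
$1-\lambda_b$.
\end{lemma}

\begin{proof}
A corner bin has only three slots. Consider a side bin $b$. For each
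slot $j\ge2$, slot $j-1$ is filled with items of size at least $t_j$
and thus contributes at least $t_j$ to $\lambda_b$. Hence
$\sum_{j\ge2}t_j\le\lambda_b\le1$. If $\lambda_b>0$, the first
inequality is strict, since we did not count the contribution of the
last slot. It therefore suffices to remove the single matched to
slot~$1$, if there is one.
\end{proof}

\subsection{Charging Contacts to Corners}\label{sub:corners}

Fix a representation. We consider all its contacts, including those of
profit~$0$. Each contact has two \emph{ends}, located at the endpoints
of the shared segment. A point is \emph{flat} if it lies in the
relative interior of a side of some box, and \emph{sharp} otherwise.
Let $z$ be a point at which some contact ends. We direct the ends at
$z$ as follows.
\begin{itemize}
\item If $z$ is sharp, each box containing $z$ occupies one quadrant
around $z$. We direct every end at $z$ counterclockwise around $z$,
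from one of its boxes to the other. No two of these ends have the same
tail or the same head.
\item If $z$ is flat, exactly one box $u$ has $z$ in the relative
interior of a side, since two such boxes would leave no room for an
end. One or two other boxes have a corner at $z$. We direct the ends
of their contacts with $u$ towards $u$. If there are two such boxes
$v,v'$, we call $z$ a \emph{junction} and write $(u;v,v')$ for it. The
end of the contact $\{v,v'\}$ at $z$ is called \emph{surplus} and
remains undirected.
\end{itemize}
In both cases, the tail of each directed end has a corner at $z$, and
no box is the tail of two ends at $z$.

We build solutions of $\lp_c$ from \emph{payments}. If a contact
$\{v,u\}$ ends at a corner $z$ of $v$, then $v$ may make one payment
to $u$ at $z$. The amount is added to the mass of a single
$(\{v\},b)$. If the touching side of $v$ is a proper subset of the
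touching side of $u$, then $b$ is the corresponding side bin of $u$.
Otherwise, $b=u^{\mathrm c}$.

A payment into $u^{\mathrm c}$ is of one of two types. If the touching
sides are equal, then $z$ is a corner of $u$, and the payment is
\emph{flush at $z$}. Otherwise, the side of $v$ extends beyond that of
$u$. The other end of the contact is then a corner $z'$ of $u$ in the
relative interior of the side of $v$, and the payment \emph{overhangs
$z'$}.

\begin{lemma}\label{lem:pay}
If every box pays at most $1/4$ in total at each of its corners, then
\eqref{eq:vertex} and~\eqref{eq:side} hold. A corner of $u$ is
overhung by at most one payment into $u^{\mathrm c}$, and by none if
it is sharp.
\end{lemma}

\begin{proof}
A box has four corners, which gives~\eqref{eq:vertex}. The boxes that
pay into $u^{\mathrm h}$ have total width at most $2w(u)$, and each of
them pays at most $1/4$ at each of two ends. The same argument applies
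to $u^{\mathrm v}$, which gives~\eqref{eq:side}. At most one box $v$
has a given corner of $u$ in the relative interior of a side. In that
case the corner is flat, and $v$ can pay to $u$ only at the other end
of their contact.
\end{proof}

\section{The Weighted Case}

We begin with triangle-free graphs, continue with graphs of bounded
degree, and then combine the two approaches for general graphs.

\begin{theorem}\label{thm:trianglefree}
There is a deterministic $4$-approximation algorithm for weighted
\crown on triangle-free graphs, and thus on bipartite graphs.
\end{theorem}

\begin{proof}
Set $\delta=0$, so that all items are large singles. Consider an
optimum representation. At each junction $(u;v,v')$, one of the three
contacts is a non-edge, and we discard its end. If this end is not the
surplus end, say it belongs to $\{v,u\}$, then we direct the surplus
end from $v$ to $v'$. Now both ends of every realized edge are
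directed, and still no box is the tail of two ends at the same point.

Let the tail of each directed end pay $1/4$ to its head. At each
corner of a box $u$, at most one directed end has head $u$. So this
corner accounts for at most one flush and at most one overhanging
payment, and~\eqref{eq:corner} holds with $c=2$. By
Lemma~\ref{lem:pay}, $\lp_2\ge\opt/2$.

The algorithm computes an optimum solution $x$ of $\lp_2$ and a
maximum-profit matching of $H(x)$. Since $H(x)$ is bipartite, this
matching has at least the profit of $y$, which is $\lp_2$.
Lemmas~\ref{lem:slots} and~\ref{lem:layout} turn it into a
representation of profit at least $\opt/4$.
\end{proof}

Our second algorithm is a local search. Its analysis uses the
following theorem of Klein, Plotkin, and Rao~\cite{kpr}. There is a
constant $\gamma$ such that, for every planar graph with nonnegative
edge weights and every integer $k\ge1$, one can delete edges carrying
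at most a $1/k$ fraction of the total weight so that any two vertices
that remain connected are joined by a path of at most $\gamma k$ edges
in the original graph.

\begin{lemma}\label{lem:local}
For fixed $\Delta$ and $k$, we can compute in polynomial time a
representation whose profit is at least $p(B)/2-\opt/k$ for every set
$B$ of contacts of any one representation such that $(V,B)$ has
maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
Let $K=(\Delta+1)^{\gamma k}$, and let $p_{\max}\le\opt$ be the
largest profit of an edge. For every $S\subseteq V$ with $|S|\le K$,
we compute an optimum representation of $G[S]$ and its profit
$\opt(S)$. As in~\cite[Lemma~4]{bekos}, this is done by enumerating
the weak orders of the side coordinates on both axes and testing each
combination by linear programming.

We maintain a representation that consists of clusters of at most $K$
boxes, placed far apart. Initially, all boxes are isolated. A
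\emph{move} takes a set $S$ of at most $K$ boxes out of their clusters
and arranges it optimally as a new cluster. We perform moves as long
as some move gains at least $p_{\max}/(kn)$. There are at most $kn^3$
such moves.

Let $\alg$ be the final profit, and let $d(v)$ be the profit of the
final contacts of $v$. Then $\sum_v d(v)=2\alg$. Since no move is
performed any more,
\[
\opt(S)\le\sum_{v\in S}d(v)+\frac{p_{\max}}{kn}
\qquad\text{whenever }|S|\le K.
\]
The graph $(V,B)$ is planar. By the theorem above, deleting edges of
profit at most $p(B)/k$ splits it into components with at most $K$
vertices each. The remaining edges of a component $S$ can be realized
simultaneously, so their profit is at most $\opt(S)$. Summing over the
components gives $(1-1/k)p(B)\le2\alg+p_{\max}/k$. The claim follows
from $p(B)\le\opt$.
\end{proof}

Taking for $B$ the edges realized by an optimum solution, we obtain
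the following.

\begin{theorem}\label{thm:degree}
For fixed $\Delta$ and $\eps>0$, there is a deterministic
$(2+\eps)$-approximation algorithm for weighted \crown on graphs of
maximum degree $\Delta$.
\end{theorem}

The same ratio holds on arbitrary graphs if any two widths, and any
two heights, differ by at most a constant factor $\rho$, because then
no box has more than $4(\rho+2)$ contacts.

We turn to general graphs. From now on, $k>10$ is a fixed integer and
\[
\delta=1/(2k^3),\qquad \Delta_k=8k(2+1/\delta).
\]
We need three lemmas. The first shows that, up to a small error,
$\lp_1$ falls short of $\opt/2$ only on a subgraph of bounded degree.

\begin{lemma}\label{lem:structure}
The contacts of an optimum representation can be partitioned into sets
$L$ and $B$ such that $(V,B)$ has maximum degree at most $\Delta_k$
and
\[
\lp_1\;\ge\;\frac{p(L)}2+\frac{p(B)}3-\frac{\opt}{3k}.
\]
\end{lemma}

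\begin{proof}
For each side $\sigma$ of each box, list the contacts on $\sigma$ in
their natural order. Mark the first one, the last one, and all that
are longer than $\delta|\sigma|$. At most $2+1/\delta$ entries are
marked. Let $t\in\{0,\dots,k-1\}$ be a parameter. A contact is
\emph{far} on $\sigma$ if its position in the list differs by more
than $t$ from every marked position. Let $L$ consist of the contacts
that are far on one of their two sides, and let $B$ consist of the
others. A side carries at most $(2t+1)(2+1/\delta)$ contacts of $B$,
which proves the degree bound.

Suppose that $\{v,u\}$ is far on a side $\sigma$ of $u$. As it is
unmarked, the touching side of $v$ lies in the relative interior of
$\sigma$ and has length at most $\delta|\sigma|$. Thus both ends are
flat and directed from $v$ to $u$, and $v$ has size at most $\delta$
in the corresponding side bin. In particular, all surplus ends belong
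to contacts in $B$.

Call a junction $(u;v,v')$ an \emph{$L$-junction} if $\{v,u\}$ and
$\{v',u\}$ are both in $L$, a \emph{$B$-junction} if both are in $B$,
and \emph{mixed} otherwise. These two contacts are marked on the sides
of $v$ and $v'$, so each is in $L$ exactly if it is far on the side of
$u$. There they are consecutive, so their distances to the nearest
marked position differ by at most one. Hence a junction is mixed for
at most one value of $t$. The sum of $p(v,v')$ over all junctions is
at most $2\opt$. We choose $t$ so that the sum over the mixed
junctions is at most $2\opt/k$.

At each directed end, the tail pays $1/4$ to the head if the contact
is in $L$, and $1/6$ if it is in $B$. At each $B$-junction $(u;v,v')$,
the boxes $v$ and $v'$ also pay $1/12$ to each other. No box pays more
than $1/4$ at a corner, so Lemma~\ref{lem:pay} applies.

To verify~\eqref{eq:corner}, note that only contacts in $B$ cause
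payments into corner bins. Let $z$ be a corner of a box $u$. If $z$ is
sharp, it accounts for at most one flush payment into $u^{\mathrm c}$,
of amount $1/6$. If $z$ is flat, it accounts for at most one
overhanging payment, of amount at most $1/6$. A flush payment to $u$
at a flat point can only come from the surplus end, and it has amount
$1/12$. In either case the total is at most $1/4$. So
\eqref{eq:corner} holds with $c=1$.

Finally, at each $L$-junction $(u;v,v')$, we replace the payments of
$v$ and $v'$ by mass $1/4$ on the pair $\{v,v'\}$ in the same bin.
This changes no left-hand side of a constraint and increases the
objective by $\frac14\cdot\frac23\,p(v,v')=p(v,v')/6$.

Now each end of a contact $e\in L$ contributes $p(e)/4$ to the
objective. Each end of a contact $e\in B$ contributes $p(e)/6$, except
for the surplus ends of mixed junctions. These cause a loss of at most
$\frac16\cdot2\opt/k$.
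\end{proof}

Because of the pairs, $H(x)$ is no longer bipartite. We use Balinski's
theorem~\cite{balinski}: every extreme point of the fractional
matching polytope of a loopless multigraph has entries in
$\{0,\frac12,1\}$, and its edges of value $\frac12$ form node-disjoint
odd cycles. The next lemma is needed only as an existence statement.

\begin{lemma}\label{lem:random}
Let $x$ be feasible for $\lp_1$. There is a random matching of $H(x)$
whose expected profit is at least $\sum_a p'(a)x_a$ and whose small
items in each side bin $b$ have expected total size $\mu_b$.
\end{lemma}

\begin{proof}
Write the fractional matching $y$ as a convex combination of extreme
points, and sample one of them accordingly. Select its edges of
value~$1$. We round each of its odd cycles $C$ as follows.

If $C$ contains no slot, then all its edges are pairs. Choose one of
them uniformly at random and replace it by the two small singles with
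the same vertices and the same bin. This turns $C$ into a path. Select
either the odd-numbered or the even-numbered edges of the path, each
with probability $1/2$. For every pair $(\{v,v'\},b)$ of $C$, the
vertex $v$ is placed in $b$ through this pair or its replacement with
probability $1/2$, and so is $v'$. The profit $p(v,v')$ is earned with
probability $\frac12(1-1/|C|)\ge\frac12\cdot\frac23$.

If $C$ contains a slot, fix one as the \emph{root} of $C$, and number
the edges along $C$ starting at the root. We give each root a sign.
For sign~$+$ we select the odd-numbered edges, which cover the root
twice. For sign~$-$ we select the even-numbered edges, which miss the
root. All other nodes of $C$ are covered once. Within a bin, the signs
of the roots alternate in the order of the slots. For each host $u$,
we toss one fair coin. It gives the first sign in $u^{\mathrm h}$ and
in $u^{\mathrm c}$, and the first sign in $u^{\mathrm v}$ is the
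opposite one. Every root has a uniformly random sign, so every edge of
$C$ is selected with probability $1/2$.

The selected edges have the claimed expected profit and expected
sizes. They form a matching except at the roots with sign~$+$. We
repair this by moving large singles between slots of the same host,
which affects neither the profit nor the small items.

In a side bin, sort the selected edges at its slots by slot number,
and call them $e_1,e_2,\dots$. If the first sign is~$-$ or there is no
root, then slots $1,\dots,j$ carry at most $j$ edges, for every $j$.
So $e_i$ lies at a slot with number at least $i$. As thresholds are
nonincreasing, we can move $e_i$ to slot $i$. If the first sign
is~$+$, then slots $1,\dots,j$ carry at most $j+1$ edges. We move
$e_{i+1}$ to slot $i$ for $i\ge1$, and we move $e_1$ to the corner bin
of the host. The latter happens for at most one side bin of each host.
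Since $c=1$, the fractional matching $y$ uses only the first slot of
each corner bin, so the bin had at most two selected edges before.
Its three slots therefore suffice.
\end{proof}

It remains to find one matching that nearly respects all the budgets
$\mu_b$. Chekuri, Vondr\'ak, and Zenklusen~\cite{cvz} round fractional
matchings under many loose budgets by a randomized method that cuts
alternating paths into short pieces. We use this idea to analyze a
deterministic local search.

\begin{lemma}\label{lem:budget}
Let $H$ be a loopless multigraph with nonnegative edge profits $p_e$.
Suppose that we are given disjoint edge sets $b$ with budgets
$\mu_b\ge0$, sizes $0<s_e\le1/k^3$ for the edges in these sets, and a
number $P>0$. Assume that some random matching $N$ satisfies
$\E[p(N)]\ge P$ and $\E[s(N\cap b)]\le\mu_b$ for all $b$. Then we can
compute in polynomial time a matching $M$ with $p(M)\ge(1-6/k)P$ and
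$s(M\cap b)<\mu_b+2/k$ for all $b$.
\end{lemma}

\begin{proof}
We identify edge sets with their incidence vectors. By replacing $N$
with the empty matching with a suitable probability, we may assume
that $\E[p(N)]=P$. Define $\varphi_b$ by $\varphi_b(0)=0$ and by its
derivative, which equals $1$ on $[0,\mu_b]$, decreases linearly to $0$
on $[\mu_b,\mu_b+1/k]$, and is $0$ afterwards. For
$z\in[0,1]^{E(H)}$, let
\[
\ell_b(z,\tau)=\sum_{e\in b:\;p_e/s_e>\tau}s_ez_e,
\qquad
F(z)=\sum_{e\text{ in no }b}p_ez_e
 +\sum_b\int_0^\infty\varphi_b(\ell_b(z,\tau))\,d\tau .
\]
The integrands are step functions of $\tau$, so $F$ can be evaluated
in polynomial time. The function $F$ is concave and differentiable. It
satisfies $0\le\partial F/\partial z_e\le p_e$ and
$F(z)\le\sum_e p_ez_e$. Since $\ell_b(\E[N],\tau)\le\mu_b$, we have
$F(\E[N])=P$.

Suppose that the matchings $M$ and $M'$ differ in a set $D$ of at most
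$4k$ edges. The differences $|\ell_b(M',\tau)-\ell_b(M,\tau)|$ are at
most $4/k^2$, and their integrals, summed over all $b$, are at most
$p(D)$. As $\varphi_b'$ is $k$-Lipschitz, the second-order error is at
most $\frac k2\cdot\frac4{k^2}\,p(D)$. That is,
\begin{equation}\label{eq:smooth}
F(M')-F(M)\;\ge\;\nabla F(M)\cdot(M'-M)-2p(D)/k.
\end{equation}

To \emph{prune} a matching, sort its edges in each $b$ by
nonincreasing $p_e/s_e$ and keep the shortest prefix of size at least
$\mu_b+1/k$, or all of them if there is no such prefix. Pruning does
not change $F$, and a pruned matching satisfies the required size
bounds.

Let $m=|E(H)|$. The algorithm starts with $M=\emptyset$. While
$p(M)<P$ and there is a matching $M'$ with
$|M\mathbin\triangle M'|\le4k$ and $F(M')\ge F(M)+P/(km)$, it replaces
$M$ by the pruned $M'$. As $F(M)\le p(M)$, there are at most $km$
iterations. If the final matching has $p(M)\ge P$, we are done. So
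assume that $p(M)<P$.

The components of $M\mathbin\triangle N$ are alternating paths and
cycles. Number the edges of $N$ consecutively along each component,
and delete from $N$ those whose number lies in a uniformly random
residue class modulo $k$. Call the result $N'$. Each edge of $N$ is
deleted with probability at most $1/k$. Each component $D$ of
$M\mathbin\triangle N'$ has at most $2k-2$ edges of $N'$, and hence at
most $4k$ edges. Moreover, $M\mathbin\triangle D$ is a matching. Since
the algorithm has stopped, $F(M\mathbin\triangle D)-F(M)<P/(km)$. We
sum~\eqref{eq:smooth} over the at most $m$ components and take
expectations:
\begin{align*}
\frac Pk
&\;\ge\;\nabla F(M)\cdot(\E[N']-M)-\frac2k\bigl(p(M)+P\bigr)\\
&\;\ge\;\nabla F(M)\cdot(\E[N]-M)-\frac{5P}k
 \;\ge\;P-F(M)-\frac{5P}k .
\end{align*}
The last step uses concavity. Hence $p(M)\ge F(M)\ge(1-6/k)P$.
\end{proof}

We can now prove the main result.

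\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic
$(14/3+\eps)$-approximation algorithm for weighted \crown on general
graphs.
\end{theorem}

\begin{proof}
We compute two representations and output the better one.

For the first, we solve $\lp_1$, which has $O(n^3)$ variables, and
multiply the solution by $1-2/k$. The resulting vector $x$ has value
$P=(1-2/k)\lp_1$ and satisfies $\lambda_b+\mu_b\le1-2/k$ for each side
bin $b$. Small items have size at most $2\delta=1/k^3$. By
Lemma~\ref{lem:random}, we may apply Lemma~\ref{lem:budget} to $H(x)$,
where the small items of each side bin form one budgeted set. We get a
matching of profit at least $(1-8/k)\lp_1$ whose small items in $b$
have total size less than $\mu_b+2/k\le1-\lambda_b$.
Lemmas~\ref{lem:slots} and~\ref{lem:layout} yield a representation of
profit $\alg_1\ge(1-8/k)\lp_1/2$. With $L$ and $B$ as in
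Lemma~\ref{lem:structure}, this implies
\[
4\alg_1\;\ge\;p(L)+\tfrac23\,p(B)-9\opt/k .
\]

The second representation comes from Lemma~\ref{lem:local} with
$\Delta=\Delta_k$. Its profit satisfies $\alg_2\ge p(B)/2-\opt/k$.
Since $p(L)+p(B)=\opt$, we obtain
\[
\tfrac{14}3\max\{\alg_1,\alg_2\}\;\ge\;4\alg_1+\tfrac23\alg_2
\;\ge\;(1-10/k)\opt .
\]
The theorem follows by choosing $k$ large enough.
\end{proof}

\section{The Model with Point Contacts}\label{sec:point}

In this section, two boxes that meet only in a common corner also earn
their profit. Such a \emph{point contact} occurs at a sharp point, and
each box has at most one point contact at each corner.

\begin{theorem}\label{thm:point}
In the model with point contacts, weighted \crown has a deterministic
$(5+\eps)$-approximation algorithm on general graphs and a
deterministic $(2+\eps)$-approximation algorithm on graphs of any
fixed maximum degree.
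\end{theorem}

\begin{proof}
We first extend Lemma~\ref{lem:local}. Subdivide each point contact in
$B$ by a new vertex, using the same vertex for two point contacts at
the same point. The resulting graph is planar: draw its edges along
straight segments from the box centers to the midpoints of the shared
segments and to the contact points. Its maximum degree is at most
$\max\{\Delta,4\}$. Give both halves of a subdivided contact the
profit of that contact, which at most doubles the total. Apply the
theorem of Klein, Plotkin, and Rao with parameter $2k$, and delete a
point contact if one of its halves is deleted. We lose at most
$p(B)/k$ and obtain components of constant size. So
Lemma~\ref{lem:local} holds with a larger $K$, which proves the second
claim.

In Lemma~\ref{lem:structure}, we add all point contacts to $B$. This
raises the degrees by at most~$4$. We change the payments only at
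sharp points, where all ends belong to contacts in $B$. There, the
tail of each directed end pays $1/8$ instead of $1/6$, and the two
boxes of a point contact pay $1/8$ into each other's corner bins. A
box still pays at most $1/4$ at a sharp corner, and such a corner
accounts for at most $1/4$ in the corner bin of the box. So the
solution remains feasible, and
$\lp_1\ge p(L)/2+p(B)/4-\opt/(3k)$. The algorithm of
Theorem~\ref{thm:main}, run with $\Delta=\Delta_k+4$, now gives
\[
4\alg_1\ge p(L)+p(B)/2-9\opt/k
\quad\text{and}\quad
\alg_2\ge p(B)/2-\opt/k .
\]
Hence $5\max\{\alg_1,\alg_2\}\ge(1-10/k)\opt$.
\end{proof}

\section{A Limit for Star Forests}

On bipartite graphs, both the algorithm of Bekos et al.~\cite{bekos}
and that of Theorem~\ref{thm:trianglefree} (with items of profit~$0$
omitted) collect their guaranteed profit from a star forest. We show
that ratio~$4$ is optimal for such algorithms, regardless of their
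running time.

\begin{theorem}\label{thm:stars}
For every $\eps>0$, there is a bipartite instance of \crown in which
every star forest has profit at most $(1/4+\eps)\opt$.
\end{theorem}

\begin{proof}
Fix integers $d,m\ge2$. Start with two equal boxes of level~$0$ that
face each other across a rectangular \emph{gap} of level~$0$. For
$i=1,\dots,d$, bridge each gap of level $i-1$ by $m+1$ disjoint boxes
of level $i$, each touching both boxes that bound the gap. These
contacts are the edges of the instance, and they have profit $m^{-i}$.
Consecutive bridging boxes bound the gaps of level $i$, of which there
are $m^i$ in total. The graph is bipartite, and $\opt\ge2d$.

Consider a star forest, with a designated center in each star. Call a
gap \emph{open} if one of its two bounding boxes is a center. Let
$a_im^i$ be the number of open gaps of level $i$. Let $f_im^i$ be the
number of leaves of level $i$ whose center has level $i-1$. All these
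leaves lie in open gaps of level $i-1$. An open gap with $j$ of them
is bridged by at most $m+1-j$ centers, so it contains at most
$2(m+1-j)$ open gaps of level $i$. Any other gap contains at most $m$.
Summing and dividing by $m^i$ gives
\[
a_i\;\le\;2(1+1/m)a_{i-1}-2f_i+(1-a_{i-1})
   \;\le\;a_{i-1}+1+2/m-2f_i .
\]
Hence $\sum_i f_i\le(d+1)/2+d/m$.

Every other edge of the forest joins a leaf of some level $i-1$ to a
center of level $i$. There are at most $2m^{i-1}$ boxes of level
$i-1$, so these edges have total profit at most $2d/m$. The forest
thus has profit at most $(d+1)/2+3d/m$, and the claim follows for
large $d$ and $m$.
\end{proof}

\section{Conclusions and Open Problems}

We lowered the approximation ratio of weighted \crown on general
graphs to $14/3+\eps$. We did not determine the best possible ratio,
and we did not reach ratio~$4$ on general graphs. The obstacle lies in
the $B$-junctions of Lemma~\ref{lem:structure}. Assigning their two
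boxes as a pair may occupy two vertices and a slot, so rounding would
become a three-dimensional matching problem. Can ratio $4+\eps$ be
achieved nevertheless? By Theorem~\ref{thm:stars}, going below~$4$
requires more than star forests. The most interesting question seems
to be whether the ratio $2+\eps$ of Theorem~\ref{thm:degree} extends
to graphs of unbounded degree.

\begin{thebibliography}{9}

\bibitem{balinski}
M.~L. Balinski.
Integer programming: methods, uses, computation.
\emph{Management Science} 12(3):253--313, 1965.

\bibitem{barth}
L.~Barth, S.~I. Fabrikant, S.~Kobourov, A.~Lubiw, M.~N\"ollenburg,
Y.~Okamoto, S.~Pupyrev, C.~Squarcella, T.~Ueckerdt, and A.~Wolff.
Semantic word cloud representations: hardness and approximation
algorithms. In \emph{Proc.\ LATIN}, 2014. arXiv:1311.4778.

\bibitem{bekos}
M.~A. Bekos, T.~C. van Dijk, M.~Fink, P.~Kindermann, S.~Kobourov,
S.~Pupyrev, J.~Spoerhase, and A.~Wolff.
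Improved approximation algorithms for box contact representations.
\emph{Algorithmica} 77(3):902--920, 2017. arXiv:1403.4861.

\bibitem{cvz}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Multi-budgeted matchings and matroid intersection via dependent
rounding. In \emph{Proc.\ SODA}, 2011.

\bibitem{haase}
C.~Haase and P.~Kindermann.
On layered area-proportional rectangle contact representations.
arXiv:2311.15057, 2023.

\bibitem{kpr}
P.~Klein, S.~A. Plotkin, and S.~Rao.
Excluded minors, network decomposition, and multicommodity flow.
In \emph{Proc.\ STOC}, pages 682--690, 1993.

\bibitem{noellenburg}
M.~N\"ollenburg, A.~Villedieu, and J.~Wulms.
Layered area-proportional rectangle contact representations.
arXiv:2108.10711, 2021.

\bibitem{st}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming} 62:461--474, 1993.

\end{thebibliography}
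\end{document}
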